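\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\KL}{\mathbf{D}_{KL}}

\begin{document}
\title{A Potential-Free Error Analysis of the \\ Sinkhorn-Knopp Algorithm for Matrix Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sinkhorn-Knopp algorithm tries to give a non-negative matrix prescribed row and column sums by normalizing its rows and its columns in turn. Chakrabarty and Khanna bounded the number of rounds it needs to bring the $\ell_1$-error or the $\ell_2$-error below $\eps$. Their proof, like its later variants, tracks a potential function, identifies the progress in each step with a KL-divergence, and then bounds that divergence from below.

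We prove both bounds without these three steps. The idea is to watch a single entry of the matrix. An entry cannot grow much, so the numbers by which it is successively divided have a product that is not too small. One application of the AM-GM inequality to the square roots of these numbers shows that some iterate is close to the targets, and factoring a difference of squares gives the two error bounds. The proof uses nothing beyond AM-GM, Cauchy-Schwarz and $e^{-x}\ge 1-x$, and the bounds it gives are explicit and slightly sharper than the original ones.
\end{abstract}

\section{Introduction}
An instance of matrix scaling consists of a non-negative $n\times m$ matrix $A$ and positive target vectors $\br\in\mathbb{R}^n$ and $\bc\in\mathbb{R}^m$ with a common sum $h$. The matrix is \emph{$(\br,\bc)$-scalable} if, for some diagonal matrices $R$ and $S$ with positive diagonals, $RAS$ has row sums $\br$ and column sums $\bc$. Idel~\cite{Idel} surveys the problem and its many uses.

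The Sinkhorn-Knopp algorithm~\cite{SK} normalizes the columns once, and then runs rounds $t=0,1,2,\ldots$, each of which normalizes the rows and then the columns. Writing $\br^{(t)}$ for the row sums of $A^{(t)}$ and $\bc^{(t)}$ for the column sums of $B^{(t)}$, its \emph{iterates} are
\[
A^{(0)}_{ij}:=\frac{\bc_j}{\sum_k A_{kj}}\,A_{ij},\qquad
B^{(t)}_{ij}:=\frac{\br_i}{\br^{(t)}_i}\,A^{(t)}_{ij},\qquad
A^{(t+1)}_{ij}:=\frac{\bc_j}{\bc^{(t)}_j}\,B^{(t)}_{ij}.
\]
They are well defined whenever $A$ has no zero row or column. Each has the same support as $A$, and its entries add up to $h$. The column sums of $A^{(t)}$ and the row sums of $B^{(t)}$ are correct, so for $p\in\{1,2\}$ we define
\[
\ell_p\text{-error of }A^{(t)}:=\|\br^{(t)}-\br\|_p,\qquad\qquad
\ell_p\text{-error of }B^{(t)}:=\|\bc^{(t)}-\bc\|_p .
\]

Call the instance \emph{feasible} if some non-negative matrix $Z$ has row sums $\br$ and column sums $\bc$, and vanishes wherever $A$ does. A scalable instance is feasible, as $Z=RAS$ shows, and a feasible instance has no zero row or column. This note gives a short proof of the following form of the main theorem of Chakrabarty and Khanna~\cite[Theorem 1]{CK}.

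\begin{theorem}\label{thm:1}
Let $(A,\br,\bc)$ be feasible and let $\eps>0$.
\begin{enumerate}
\item For some $t\le 2h^2L/\eps^2$, the matrix $A^{(t)}$ or $B^{(t)}$ has $\ell_1$-error at most $\eps$.
\item For some $t\le hL\left(1/\eps+2\rho/\eps^2\right)$, the matrix $A^{(t)}$ or $B^{(t)}$ has $\ell_2$-error at most $\eps$.
\end{enumerate}
Here $L:=\ln(\Delta/\nu)$, where $\Delta$ is the largest number of non-zero entries in a column of $A$ and $\nu$ is the ratio of the smallest non-zero entry of $A$ to the largest. The parameter $\rho$ is the largest entry of $\br$ and $\bc$.
\end{theorem}

\noindent In the doubly stochastic case we have $h=n$ and $\rho=1$.

\begin{corollary}
If $A$ is $n\times n$ and $(\bone,\bone)$-scalable, the algorithm reaches $\ell_1$-error at most $\eps$ by round $2n^2L/\eps^2$, and $\ell_2$-error at most $\eps$ by round $nL(1/\eps+2/\eps^2)$.
\end{corollary}

\begin{remark}
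The theorem in~\cite{CK} assumes scalability and integer targets, and its two bounds are
\[
O\!\left(\frac{h^2\ln(\Delta\rho/\nu)}{\eps^2}\right)\qquad\text{and}\qquad
O\!\left(\rho h\ln(\Delta\rho/\nu)\left(\frac1\eps+\frac1{\eps^2}\right)\right).
\]
Integer targets have $\rho\ge1$, so Theorem~\ref{thm:1} implies both bounds for every $\eps>0$, large or small. It also removes $\rho$ from the logarithm and from the $1/\eps$ term. These gains are minor and can be had by the entropy method too. Our contribution is the proof, all of which is in Section~\ref{sec:proof}.
\end{remark}

\paragraph{Application to Bipartite Matching.}
Run on the adjacency matrix of a bipartite graph, the algorithm is a test for perfect matchings~\cite{LSW,CK}. Our key inequality holds for each edge separately, whether or not a perfect matching exists. It therefore supplies a certificate when the test fails, as we check in Section~\ref{sec:more}.

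\begin{corollary}\label{cor:match}
Let $A$ be the $n\times n$ adjacency matrix of a bipartite graph without isolated vertices, and let $\br=\bc=\bone$. Let $\eps\in(0,1)$ and let $T\ge 2\ln\Delta/\eps^2$ be a positive integer. Either $A^{(t)}$ or $B^{(t)}$ has $\ell_1$-error at most $\eps n$ for some $t<T$, or the weights
\[
p_i:=\frac{\Delta^{1/(4T)}}{2T}\sum_{t<T}\sqrt{\br^{(t)}_i},\qquad
q_j:=\frac{\Delta^{1/(4T)}}{2T}\sum_{t<T}\sqrt{\bc^{(t)}_j}
\]
form a fractional vertex cover of total weight less than $n$.
\end{corollary}

In the first case, shrinking the overfull rows or columns of the iterate leaves a fractional matching of size at least $(1-\eps/2)n$. In the second case the graph has no perfect matching. Certificates of this kind, read off from the scaling vectors, were obtained earlier by Franks, Soma and Goemans~\cite{FSG} and by Hayashi, Hirai and Sakabe~\cite{HHS}.

\subsection{Perspective}
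The earlier proofs of bounds like Theorem~\ref{thm:1} that we know of all use a potential function. Linial, Samorodnitsky and Wigderson~\cite{LSW} use the permanent, together with a stability version of AM-GM for the row sums of one iterate. Kalantari et al.~\cite{KLRS} treat general targets. Altschuler, Weed and Rigollet~\cite{AWR} and Chakrabarty and Khanna~\cite{CK} use the dual objective and the entropy potential of Csisz\'ar~\cite{Csiszar}, respectively, and obtain the $\ell_1$ bound from Pinsker's inequality. L\'eger~\cite{Leger} and van Apeldoorn et al.~\cite{vA} cover all feasible instances. Wang~\cite[Section 1.3]{Wang1} gives a compact recent account of this argument.

For the $\ell_2$ bound, Chakrabarty and Khanna prove a new lower bound on the KL-divergence. Following a question of Dadush, they also note that the standard comparison of the KL-divergence with the Hellinger distance could take its place~\cite[Section 3.1]{CK}. That remark is the closest antecedent of this note, and our use of square roots comes from it. Section~\ref{sec:compare} compares the two routes. For a short qualitative analysis based on the $\ell_1$-error and the row and column divisors, see Pukelsheim~\cite{Puk}.

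The dependence on $\eps$ improves if the bound may involve other features of the instance. Examples are the $O(1/t)$ rate for positive matrices~\cite{DGK}, the rates of Wang~\cite{Wang1,Wang2} for matrices with zeros, and the spectral bound of He~\cite{He}. We use none of these results.

\section{A Single-Entry Viewpoint of the Sinkhorn-Knopp Algorithm}\label{sec:proof}

For non-negative vectors $x$ and $y$ that each sum to $h$, let
\begin{equation}\label{eq:H}
H(x,y):=\sum_k\left(\sqrt{x_k}-\sqrt{y_k}\right)^2=2h-2\sum_k\sqrt{x_ky_k}.
\end{equation}
This is the squared Hellinger distance, but we need only its definition. Both parts of Theorem~\ref{thm:1} come from the next statement. Sums and products over $t<T$ start at $t=0$.

\begin{theorem}\label{thm:main}
If the instance is feasible, then for every integer $T\ge1$ there is a $t<T$ such that $H(\br^{(t)},\br)$ or $H(\bc^{(t)},\bc)$ is at most $hL/(2T)$.
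\end{theorem}

\begin{proof}
We first follow one entry through $T$ rounds. This step does not use feasibility.

\begin{lemma}\label{lem:entry}
If $A_{ij}>0$, then
\begin{equation}\label{eq:entry}
\frac1{2T}\sum_{t<T}\left(\sqrt{\br^{(t)}_i/\br_i}+\sqrt{\bc^{(t)}_j/\bc_j}\right)\ \ge\ e^{-L/(4T)}.
\end{equation}
\end{lemma}
\begin{proof}
The entry starts at $A^{(0)}_{ij}=\bc_jA_{ij}/\sum_kA_{kj}\ge\bc_j\nu/\Delta$, and it ends at $A^{(T)}_{ij}\le\bc_j$ because its column sums to $\bc_j$. Round $t$ divides it by $\br^{(t)}_i/\br_i$ and then by $\bc^{(t)}_j/\bc_j$. Hence
\begin{equation}\label{eq:product}
\prod_{t<T}\frac{\br^{(t)}_i}{\br_i}\cdot\frac{\bc^{(t)}_j}{\bc_j}\ =\ \frac{A^{(0)}_{ij}}{A^{(T)}_{ij}}\ \ge\ \frac\nu\Delta\ =\ e^{-L}.
\end{equation}
Now apply AM-GM to the square roots of these $2T$ factors.
\end{proof}

\noindent
Multiply \eqref{eq:entry} by $Z_{ij}$ and add over the support of $A$. Since $Z$ has row sums $\br$ and column sums $\bc$,
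\[
\frac1{2T}\sum_{t<T}\Bigg(\sum_i\sqrt{\br^{(t)}_i\br_i}+\sum_j\sqrt{\bc^{(t)}_j\bc_j}\Bigg)\ \ge\ he^{-L/(4T)}\ \ge\ h-\frac{hL}{4T}.
\]
So one of the $2T$ inner sums is at least $h-hL/(4T)$, and \eqref{eq:H} gives the theorem.
\end{proof}

To pass from $H$ to the two errors, we factor a difference of squares:
\begin{equation}\label{eq:factor}
(x_k-y_k)^2=\left(\sqrt{x_k}+\sqrt{y_k}\right)^2\left(\sqrt{x_k}-\sqrt{y_k}\right)^2\le 2(x_k+y_k)\left(\sqrt{x_k}-\sqrt{y_k}\right)^2 .
\end{equation}
In each of the two proofs below, $T$ is the least integer that exceeds the claimed bound on $t$, so every $t<T$ obeys that bound. We let $(x,y)$ be the pair $(\br^{(t)},\br)$ or $(\bc^{(t)},\bc)$ given by Theorem~\ref{thm:main}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:1}, Part 1}]
By \eqref{eq:factor} and Cauchy-Schwarz,
\begin{equation}\label{eq:l1}
\|x-y\|_1^2\ \le\ \Big(\sum_k2(x_k+y_k)\Big)H(x,y)\ =\ 4h\,H(x,y).
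\end{equation}
This is at most $2h^2L/T$, which is less than $\eps^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:1}, Part 2}]
Let $E:=\|x-y\|_2$. Since $y_k\le\rho$ and $x_k\le\rho+E$, summing \eqref{eq:factor} gives
\[
E^2\ \le\ (4\rho+2E)\,H(x,y)\ \le\ (2\rho+E)\,\frac{hL}{T}.
\]
If $E>\eps$, then $T\le hL(1/E+2\rho/E^2)\le hL(1/\eps+2\rho/\eps^2)$, contrary to the choice of $T$.
\end{proof}

\section{Further Consequences}\label{sec:more}
The proof of Theorem~\ref{thm:1} is now complete. We add three by-products: a guarantee for all later iterates, the certificate of Corollary~\ref{cor:match}, and the KL-divergence bound of~\cite{CK}.

The first rests on a monotonicity property, which is an instance of the data processing inequality. Its analogue for the KL-divergence is known; see~\cite{Leger} and~\cite[Proposition 6.10]{Nutz}.

\begin{lemma}\label{lem:mono}
For all $t\ge0$ we have $H(\br^{(t)},\br)\ge H(\bc^{(t)},\bc)\ge H(\br^{(t+1)},\br)$.
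\end{lemma}
\begin{proof}
The definition of $B^{(t)}$, followed by Cauchy-Schwarz within each column, gives
\[
\sum_i\sqrt{\br^{(t)}_i\br_i}\ =\ \sum_{i,j}\sqrt{A^{(t)}_{ij}B^{(t)}_{ij}}\ \le\ \sum_j\sqrt{\bc_j\bc^{(t)}_j}.
\]
By \eqref{eq:H}, this is the first inequality. For the second, argue in the same way with $B^{(t)}$ and $A^{(t+1)}$, exchanging rows and columns.
\end{proof}

Thus the bound $hL/(2T)$ of Theorem~\ref{thm:main} holds for $B^{(T-1)}$ and every later iterate. Consequently, in each part of Theorem~\ref{thm:1}, \emph{both} $A^{(t)}$ and $B^{(t)}$ have error at most $\eps$ for \emph{every} $t$ beyond the stated bound.

\begin{proof}[{\bf Proof of Corollary~\ref{cor:match}}]
Here $h=n$ and $L=\ln\Delta$, and Lemma~\ref{lem:entry} says exactly that $p_i+q_j\ge1$ for each edge $ij$. Suppose that all $2T$ iterates have $\ell_1$-error above $\eps n$. For each of the vectors $x=\br^{(t)}$ and $x=\bc^{(t)}$ with $t<T$, inequality \eqref{eq:l1} gives $H(x,\bone)>\eps^2n/4$. By \eqref{eq:H}, this means $\sum_k\sqrt{x_k}<n(1-\eps^2/8)$. The total weight of the cover is therefore less than $ne^{L/(4T)}(1-\eps^2/8)\le ne^{L/(4T)-\eps^2/8}\le n$.
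\end{proof}

\subsection{Comparison with the entropy argument}\label{sec:compare}
Let $\KL(p\|q):=\sum_kp_k\ln(p_k/q_k)$, and suppose that the instance is feasible. Taking logarithms in \eqref{eq:product} and averaging with the weights $Z_{ij}/h$ gives
\begin{equation}\label{eq:KL}
\sum_{t<T}\left(\KL\Big(\frac{\br}{h}\,\Big\|\,\frac{\br^{(t)}}{h}\Big)+\KL\Big(\frac{\bc}{h}\,\Big\|\,\frac{\bc^{(t)}}{h}\Big)\right)\ \le\ L .
\end{equation}
So for any $\delta>0$, one of the two divergences is at most $\delta$ for some $t\le L/(2\delta)$. This recovers the intermediate theorem of~\cite[Section 2]{CK}, whose bound is $\lceil\ln(1+2\Delta\rho/\nu)/\delta\rceil$. It also shows that \eqref{eq:product} is the entrywise form of the telescoping sum in the entropy argument.

The shortest route to Theorem~\ref{thm:1} that we can assemble from earlier work has four steps:
\begin{enumerate}
\item introduce a potential and compute its change under a normalization;
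\item bound the potential from above and from below, which yields an inequality like \eqref{eq:KL};
\item bound the KL-divergence from below by the squared Hellinger distance;
\item convert the Hellinger distance to the two norms.
\end{enumerate}
The last step is standard, and we keep it; in particular \eqref{eq:l1} is the usual comparison between total variation and Hellinger distance. Lemma~\ref{lem:entry} and one weighted sum replace the first three.

The saving comes from the order of averaging. The entropy argument first combines the \emph{entries} of one iterate. It must then show that every inaccurate iterate makes progress, which calls for a quantitative strengthening of AM-GM such as Pinsker's inequality or step 3. We first combine the \emph{rounds} for one entry, and there the ordinary AM-GM inequality is enough. The proof of Theorem~\ref{thm:1} never shows that any single step makes progress.

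\end{document}
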